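\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\hP}{\hat{\mathbb{P}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{On when a single realization of a damped scalar follows the ensemble anomalous scaling (and why in two dimensions it never does)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A forced, linearly damped passive scalar is considered in a smooth, short-correlated, incompressible $d$-dimensional flow of finite correlation length. Its ensemble structure functions scale with Chertkov's exponents, $\xi_q=\sqrt{d^2/4+\alpha q}-d/2$ in suitable units. Here the average is taken over a bounded region of one realization, which defines exponents $\zeta_q$. For $d\ge3$ it is proved that $\zeta_q=\xi_q$ almost surely at low orders, and that the corresponding sets of given H\"older exponent have the Frisch--Parisi dimensions. For $d=2$ it is proved that $\zeta_q>\xi_q$ at every order $q>0$, with $\ln(\zeta_q-\xi_q)\asymp-1/\xi_q^2$ for small $\xi_q$. In all dimensions $\zeta_q$ grows linearly at large $q$.
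\end{abstract}

\maketitle

Linear damping makes a scalar in a smooth random flow intermittent. For the Batchelor limit of Kraichnan's velocity ensemble \cite{Kra}, Chertkov \cite{Che} found all the exponents of the ensemble structure functions. The theory was then extended to general chaotic flows through the distribution of finite-time Lyapunov exponents \cite{Nam,NLH,NLHT}, and to vorticity in two-dimensional turbulence with friction \cite{Ekman}. Neufeld, L\'opez, Hern\'andez-Garc\'ia and T\'el \cite{NLHT} gave it a geometric form. There the moments are space averages, and each is dominated by a fractal set whose dimension follows from the Frisch--Parisi formula \cite{FP}. This identifies the probability of a stretching history with the fraction of space in which the history occurs. For a random flow the identification is an assumption, which to my knowledge has been neither proved nor disproved. The same question arises for the length of a material line, where the known rigorous bounds do not match \cite{BD} and a crossover from the ensemble rate to the Lyapunov rate has recently been proposed \cite{LD}.

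This letter proves that the identification is correct at low orders for $d\ge3$, and wrong at every order for $d=2$. The method treats the space average of the stretching as the partition function of a directed polymer. I borrow from that theory the second moment method \cite{Bol}, the role of the replica overlap \cite{CH}, and the coarse graining and multilinear change of measure of Lacoin and Berger \cite{Lac,BL}. The dimensions are computed with a size-biased measure, as in \cite{KP}. The polymer theorems themselves do not apply, for three reasons. The paths are generated by the disorder, nearby paths stay together for a long time, and the observable involves finite separations rather than tangent vectors.

Consider the statistically steady solution, at zero diffusivity, of the Stratonovich equation
\begin{equation}
\partial_t\theta+u\cdot\nabla\theta=-\alpha\theta+\phi,\qquad x\in\mathbb{R}^d,\quad d\ge2 .
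\end{equation}
The fields $u$ and $\phi$ are independent, centered, Gaussian and white in time. Their spatial covariances $C_{ij}(z)$ and $\chi(z)$ are nonzero, smooth, compactly supported and $O(d)$-isotropic, and $\partial_iC_{ij}=0$. An example is $C_{ij}=(\partial_i\partial_j-\delta_{ij}\nabla^2)(g*g)$ with a radial bump $g$. A finite correlation length matters here, since a strictly linear velocity stretches all points alike. Choose units in which $C=0$ for $|z|\ge1$ and $-\partial_1^2C_{11}(0)=2$. The Lyapunov exponent is then $d$, which corresponds to $(d-1)D=d$ in the formula of \cite{Che}. The ensemble exponent $\xi_q$ is the positive root of
\begin{equation}
\Lambda(\xi_q)=\alpha q,\qquad \Lambda(p)=p(p+d).
\end{equation}
I assume $0<\alpha\le d$. This is the filamental regime \cite{NLH}, and in it $q-\xi_q\ge\xi_q^2/d$ for all $q>0$.

Take one snapshot $\theta(x)$, let $\Omega$ be the unit ball, and define
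\begin{equation}
\Sigma_q(r)=\frac1{|\Omega|^2r^d}\int_\Omega \dd x\int_{|z|\le r}\dd z\,|\theta(x+z)-\theta(x)|^q .
\end{equation}
Let $\zeta_q^-$ and $\zeta_q^+$ be the lower and upper limits of $\ln\Sigma_q(r)/\ln r$ as $r\to0$. Let $E(h)$ be the set of $x\in\Omega$ at which the H\"older exponent $h(x)=\liminf_{y\to x}\ln|\theta(y)-\theta(x)|/\ln|y-x|$ equals $h$. The Frisch--Parisi prediction for its Hausdorff dimension is
\begin{equation}
\mathcal D(h)=\min_{q>0}\,(d+qh-\xi_q)=d-\frac{d\,(h_0-h)^2}{4hh_0},\qquad h<h_0\equiv\frac\alpha d .
\end{equation}
With $h=\alpha/(d+2p)$, the minimum is attained at $\xi_q=p$ and equals $d-p^2/(d+2p)$. It vanishes at $h_*=(3-2\sqrt2)h_0$, which corresponds to $q_*=(4+3\sqrt2)d^2/\alpha$.

The result is as follows. There are constants $p_0\in(0,1]$ and $c,K>0$, depending only on $d$ and $C$, such that for each fixed $q$ or $h$ the following hold with probability one.
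\begin{itemize}
\item[(A)] Let $d\ge3$. If $\xi_q\le p_0$, then $\zeta_q^-=\zeta_q^+=\xi_q$. If $\alpha/(d+2p_0)\le h<h_0$, then $\dim E(h)=\mathcal D(h)$.
\item[(B)] Let $d=2$. Then $\zeta_q^->\xi_q$ for every $q>0$, and $\dim E(h)<\mathcal D(h)$ for every $h\in(h_*,h_0)$. If $\xi_q\le p_0$, then
\begin{equation}
e^{-K/\xi_q^2}\le\zeta_q^--\xi_q\le\zeta_q^+-\xi_q\le e^{-c/\xi_q^2}.\label{gap}
\end{equation}
\item[(C)] Let $d\ge2$. Then $\xi_q\le\zeta_q^-\le\zeta_q^+<h_0q$ for every $q>0$. For $q>q_*$, $\zeta_q^-\ge d+h_*q>\xi_q$.
\end{itemize}
Note that (A) covers any prescribed order once the damping is weak enough. Below, $K$ and $c$ are positive constants that may change from line to line.

We begin with the Lagrangian representation. Put $B(t,x)=-\int_{-t}^0u(s,x)\dd s$, with filtration $\F_t$. The backward trajectories solve $\dd\Phi_t(x)=B(\dd t,\Phi_t(x))$. The following facts are standard \cite{flows}. The maps $\Phi_{s,t}=\Phi_t\circ\Phi_s^{-1}$ are smooth diffeomorphisms, with stationary independent increments and a law invariant under rigid motions. The supremum of $\|D\Phi_t(x)\|$ over a bounded set of $(t,x)$ has all moments. The trajectory $X_t=\Phi_t(x)$ is a Brownian motion. For a unit vector $n$, let $v_t=D\Phi_t(x)n$ and $n_t=v_t/|v_t|$. Then
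\[
\ln|v_t|=d\cdot t+\rho_t,\qquad \dd\rho_t=n_t\cdot\nabla B(\dd t,X_t)\,n_t ,
\]
and $\rho_t$ is a Brownian motion of variance $2t$.

The scalar is $\theta(x)=\int_0^\infty e^{-\alpha t}\phi(-t,\Phi_t(x))\dd t$. Write $z_t=\Phi_t(y)-\Phi_t(x)$. Given the flow, $\theta(y)-\theta(x)$ is a centered Gaussian variable of variance
\begin{equation}
\sigma^2(x,y)=2\int_0^\infty e^{-2\alpha t}[\chi(0)-\chi(z_t)]\dd t\asymp\int_0^\infty e^{-2\alpha t}(1\wedge|z_t|)^2\dd t .\label{sigma}
\end{equation}

For $p>0$ introduce the mean-one martingale
\[
M_t(x,n)=|v_t|^pe^{-\Lambda(p)t}=e^{p\rho_t-p^2t},
\]
and the tilted law $\hP=\hP_{x,n}$, of density $M_t$ on $\F_t$. By Girsanov's theorem, under $\hP$ the field $B(t,y)$ acquires the drift $p\,b(y-X_t,n_t)$, where
\begin{equation}
b_i(z,n)=-n_jn_k\partial_kC_{ij}(z),\qquad |b|\le K|z|\,1_{|z|<1}.\label{b}
\end{equation}
Since $b(0,n)=0$, $X_t$ remains the same Brownian motion, while $\ln|v_t|$ has drift $\lambda\equiv d+2p$. Under both laws $\ln|z_t|$ has bounded drift and diffusion coefficients. For any matrix $A$,
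\begin{equation}
\|A\|^p\le K\int|An|^p\dd n,\qquad\text{so that}\qquad \E\|D\Phi_T\|^p\le Ke^{\Lambda(p)T}.\label{norm}
\end{equation}
Here $\dd n$ is the uniform measure on the sphere, and $K$ is uniform in $T$ and in bounded $p$.

Let us first bound the increments from above. Fix a block length $T\ge1$ and a radius $\delta\in(0,1)$, and put
\[
L_k=\sup_{|y-X_{kT}|\le\delta}\|D\Phi_{kT,(k+1)T}(y)\|,\qquad \Pi_m=\prod_{k<m}L_k,\qquad \Pi_m^*=\Pi_mL_m^* .
\]
The factor $L_m^*$ is defined like $L_m$, with a further supremum over final times in $[mT,(m+1)T]$. Incompressibility gives $L_k\ge1$. By invariance, the $L_k$ are independent and identically distributed under $\PP$, and also under $\hP$. In block $k$ the quantity $\delta\wedge|z|$ is multiplied by at most $L_k$. Hence (\ref{sigma}) gives, for any $\epsilon>0$,
\begin{equation}
\sigma_*(x,r)\equiv\sup_{|y-x|\le r}\sigma(x,y)\le K\sup_m e^{-(\alpha-\epsilon)mT}\bigl(1\wedge r\Pi_m^*(x)\bigr).\label{star}
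\end{equation}
As $\delta\to0$, $L_0\to\|D\Phi_T(x)\|$ with all moments. By (\ref{norm}), taking $T$ large and then $\delta$ small gives
\begin{equation}
\E(\Pi_m^*)^p\le Ke^{(\Lambda(p)+\epsilon)mT}.\label{first}
\end{equation}
Since $(1\wedge a)^q\le a^p$ for $p\le q$, we get $\E\sigma_*^q\le Kr^p$ for every $p<\xi_q$.

Apply Kolmogorov's criterion with $q=q_*$, viewing $\theta$ both as a real field and as a field with values in $L^2$ of the pumping. It shows that $\theta$ and $\sigma$ are locally H\"older continuous with any exponent below $(\xi_{q_*}-d)/q_*=h_*$. Next take a union bound of Gaussian tails over a grid whose mesh is a high power of $r$, for dyadic $r$. Together with the H\"older continuity it gives, almost surely for all small $r$,
\begin{equation}
|\theta(x)-\theta(y)|\le r^{-\epsilon}\sigma(x,y)+r\qquad\text{for all }x,y\in2\Omega .\label{unif}
\end{equation}

This yields a criterion that will be used twice. Let $p\le q$ and $h<1$. If, for some $T,\delta,\epsilon$, almost surely
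\begin{equation}
\int_\Omega(\Pi_m^*)^p\dd x\le e^{(\alpha q-\epsilon)mT}\ \text{ for large }m,\quad\text{then}\quad
\zeta_q^-\ge p,\quad \dim E(h)\le(d+qh-p)_+ .\label{crit}
\end{equation}
Indeed, (\ref{star}) gives $\int_\Omega\sigma_*^q\dd x\le K'r^p$ with a finite random $K'$, and (\ref{unif}) then gives the first claim. For the second, let $h<h'<1$. By (\ref{unif}) and the triangle inequality for $\sigma$, each $x\in E(h)$ has infinitely many dyadic $r$ for which $\sigma_*(\cdot,2r)\ge r^{h'}$ on the whole ball of radius $r$ about $x$. At most $K'r^{p-qh'-d}$ such balls can be disjoint, and the covering bound follows.

By (\ref{first}), Markov's inequality and the Borel--Cantelli lemma, (\ref{crit}) applies to every $p<\xi_q$. Therefore $\zeta_q^-\ge\xi_q$ and $\dim E(h)\le\mathcal D(h)_+$. For $q>q_*$, bounding $q-q_*$ factors of the increment by the H\"older norm gives
\[
\zeta_q^-\ge\xi_{q_*}+h_*(q-q_*)=d+h_*q .
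\]
This line is tangent to the strictly concave $\xi_q$ at $q_*$, so the last claim of (C) follows. Such linear growth is familiar from multiplicative cascades \cite{Mol}.

To bound the increments from below, we need finite separations to keep up with the tangent vector. Let $\tau=\min\{k:|z_{kT}|\ge\delta\}$. Given $s\in(0,1)$ and $\epsilon>0$, for $T$ large and then $\delta$ small,
\begin{equation}
\hE\bigl[\,|v_{mT}|^s;\ \tau>m\bigr]\le|z_0|^{-s}e^{\epsilon mT}\qquad\text{for all }m,\ n,\ z_0\ne0 .\label{sep}
\end{equation}
To prove this, put $A=D\Phi_T(x)$. For one block,
\[
\hE\bigl[(|v_T||z_0|/|z_T|)^s\bigr]\le e^{-\Lambda(p)T}\,\E\bigl[\|A\|^{p+s}(|z_0|/|z_T|)^s\bigr].
\]
The last expectation depends on $z_0$ only through $|z_0|$. All moments of $|z_0|/|z_T|$ are bounded uniformly in $z_0$, so as $z_0\to0$ it tends to $\E[\|A\|^{p+s}|An'|^{-s}]$. By isotropy we may average this over the unit vector $n'$. Now $|An'|\ge\|A\|\,|n'\cdot n_A|$, where $n_A$ is the most stretched direction, and $|n'\cdot n_A|^{-s}$ is integrable because $s<1$. By (\ref{norm}), the limit of the one-block bound is at most a constant independent of $T$. The bound is therefore below $e^{\epsilon T}$ for large $T$ and $|z_0|<\delta$. Iteration by the Markov property gives (\ref{sep}).

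Let $0<\eta\le1/2$, $t=mT$ and $r_m=e^{-(\lambda-2\eta)t}$. Let $\mathcal A_m\in\F_{t+1}$ be the event that $|z|\ge e^{-t^{2/3}}$ throughout some unit subinterval of $[0,t+1]$. Then, for $|z_0|\ge r_m/2$,
\begin{equation}
\hP(\mathcal A_m^c)\le Ke^{-\eta^2t/4},\qquad\text{and}\qquad \sigma(x,y)\ge e^{-\alpha t-o(t)}\ \text{ on }\mathcal A_m .\label{A}
\end{equation}
The second claim is immediate from (\ref{sigma}). For the first, there are three cases to exclude. The event $|v_t|<e^{(\lambda-\eta)t}$ has probability at most $e^{-\eta^2t/4}$. Outside it, (\ref{sep}) with $s=1/2$ and $\epsilon=\eta/4$ bounds the probability of $\tau>m$ by $2e^{-\eta t/4}$. Finally, a fall of $|z|$ from $\delta$ to $e^{-t^{2/3}}$ within unit time has probability at most $Ke^{-ct^{4/3}}$.

We turn to the space average of the stretching, $W_t=\int M_t\,\dd\nu$, where $\nu$ is the uniform probability on $\Omega\times S^{d-1}$. For small $p$, almost surely,
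\begin{equation}
\lim_{t\to\infty}W_t>0\quad(d\ge3),\qquad\qquad \liminf_{t\to\infty}t^{-1}\ln W_t\ge-e^{-c/p^2}\quad(d=2).\label{W}
\end{equation}
The proof uses two replicas, with weights $M_t$, $M_t'$ and separation $z_t$. By incompressibility, the generator of $z_t$ acts on radial functions as
\[
\mathcal LU=r^{1-d}\bigl(r^{d-1}a(r)U'\bigr)',\qquad a(r)=C_{11}(0)-C_{11}(r,0,\dots,0)\asymp1\wedge r^2 .
\]
Take $\gamma=0$ if $d\ge3$, and $\gamma\in(0,1/2]$ if $d=2$. Define
\[
U(r)=\int_r^\infty\frac{J(s)\,\dd s}{s^{d-1}a(s)},\qquad
J(s)=\begin{cases}s^{d-1},&s\le1,\\ \bigl(1-\gamma(s^d-1)/d\bigr)_+,&s>1.\end{cases}
\]
Put $H=1+U(1)$, $f=H+U$ and $w(z)=|z|^{-1}1_{|z|<1}$. The function $U$ is $C^1$ and piecewise $C^2$ on $(0,\infty)$, and
\[
\mathcal Lf\le\gamma-w,\qquad f\asymp H+w,\qquad |z||\nabla f|\le Kw\ \text{ for }|z|<1 .
\]
Also $H\le K$ for $d\ge3$, and $H\le K\ln(1/\gamma)$ for $d=2$.

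The cross-variation rate $V$ of $\rho$ and $\rho'$ satisfies $|V|\le2\cdot1_{|z|<1}$. The cross-variations of $z$ with $\rho$ and $\rho'$ are bounded by (\ref{b}). By It\^o's formula, the drift of $f(z_t)M_tM_t'$ is at most
\begin{equation}
M_tM_t'\bigl[\gamma-w+K(p+p^2H)w\bigr]\le M_tM_t'\,[\gamma-w/2],\label{drift}
\end{equation}
provided $p$ and $p^2H$ are small. For $d=2$ this allows $\gamma=e^{-c/p^2}$. For $d\ge3$ the product is a supermartingale, whence
\begin{equation}
\E[M_tM_t']\le K(1+|z_0|^{-1})\qquad\text{for all }t .\label{L2}
\end{equation}

Let $\langle\cdot\rangle$ denote the average over both replicas with weight $M_tM_t'\,\dd\nu\,\dd\nu'/W_t^2$, and put $I_t=1\wedge\langle w\rangle$. We may integrate It\^o's formula over the replicas. Indeed, on bounded time intervals its coefficients have $L^2$ norms $O(1+|z_0|^{-1})$, and this is integrable. By (\ref{drift}) and the concavity of the logarithm, the drift of $\ln(W_t^2\langle f\rangle)$ is at most
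\[
\frac{\gamma-\langle w\rangle/2}{\langle f\rangle}\le\frac{\gamma-cI_t}{H}.
\]
The quadratic variation rate of $\ln W_t$ is $p^2\langle V\rangle\le2p^2I_t$, so the drift of $-2\ln W_t$ is at most $2p^2I_t$. Add the two drifts, use $\langle f\rangle\ge1$, and take $p^2H$ small. This gives
\[
\frac{c}{2H}\int_0^tI_s\,\dd s\le\ln\langle f\rangle_{t=0}+\frac{\gamma t}{H}+\mathcal M_t .
\]
The martingale $\mathcal M$ has a bounded quadratic variation rate, because $(1\wedge|z|)|\nabla f|\le Kf$. For $d\ge3$, taking expectations gives $\int_0^\infty I_s\dd s<\infty$. Then $\ln W_t$ has finite total quadratic variation and converges. For $d=2$ we have $\mathcal M_t=o(t)$, so $\ln W_t\ge-Kp^2\gamma t-o(t)\ge-\gamma t-o(t)$. This proves (\ref{W}).

We can now bound $\zeta_q^+$. Let $p=\xi_q\le p_0$, and choose $\eta$ with $\eta^2/4>\gamma$. Distribute $(x,n)$ according to $\nu$, and $z_0$ uniformly in the shell $r_m/2\le|z_0|\le r_m$. Call the triple $(x,n,z_0)$ good if $\mathcal A_m$ holds and $|v_{t+1}|\le e^{(\lambda+\eta)(t+1)}$. By (\ref{A}), the expected contribution of the other triples to $W_{t+1}$ is at most $Ke^{-\eta^2t/4}$. By (\ref{W}) and the Borel--Cantelli lemma, the good triples contribute at least $e^{-\gamma t-o(t)}$, almost surely. On them $M_{t+1}\le Ke^{(p(\lambda+\eta)-\alpha q)t}$. Their measure is therefore at least
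\[
\exp\bigl[(\alpha q-p(\lambda+\eta)-\gamma)t-o(t)\bigr].
\]
Given the flow, $|\theta(y)-\theta(x)|<\sigma/t^2$ has probability at most $t^{-2}$. By Markov's inequality and Borel--Cantelli, for large $m$ this happens for at most half of the good triples. With (\ref{A}) we obtain $\Sigma_q(r_m)\ge e^{-(p(\lambda+\eta)+\gamma)t-o(t)}$. Since $r^d\Sigma_q(r)$ is increasing in $r$,
\begin{equation}
\zeta_q^+\le\frac{p(\lambda+\eta)+\gamma}{\lambda-2\eta}.
\end{equation}
For $d\ge3$, letting $\eta\to0$ proves the first claim of (A). For $d=2$, the choice $\eta=3\sqrt\gamma$ proves the upper bound in (\ref{gap}).

In both cases $\zeta_q^+<\xi_q+\xi_q^2/d=h_0q$ for small $q$. Since $\zeta_q^+/q$ is nonincreasing by H\"older's inequality, (C) follows. The same count taken in expectation needs no restriction on $p$. With (\ref{first}), it confirms that the ensemble exponent of the present flow is Chertkov's $\xi_q$ at all orders.

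To finish (A), let $d\ge3$ and $p\le p_0$. By (\ref{L2}), the measures $\mu_t=M_t\nu$ form an $L^2$-bounded martingale. They converge weakly to a measure $\mu$ with $\E[\mu|\F_t]=\mu_t$, and $\mu\ne0$ by (\ref{W}). Under $\PP(\dd\omega)\mu_\omega(\dd x,\dd n)$, the pair $(x,n)$ has law $\nu$ and the flow has conditional law $\hP_{x,n}$. Statements that hold $\hP$-almost surely therefore hold at $\mu$-almost every point of almost every realization.

By Jensen's inequality and (\ref{norm}), $\hE\ln(\|D\Phi_T\|/|v_T|)\le K$. Thus $\hE\ln L_0\le(\lambda+\eta)T$ for $T$ large and $\delta$ small. By the law of large numbers, the events
\[
\mathcal G_R=\bigl\{\,|v_{mT}|\ge R^{-1}e^{(\lambda-\eta)mT}\ \text{ and }\ \Pi_m\le Re^{(\lambda+2\eta)mT}\ \text{ for all }m\bigr\}
\]
have $\hP$-probability tending to one as $R\to\infty$. Also $L_m^*=e^{o(m)}$. Then (\ref{star}) and (\ref{unif}) give $h(x)\ge\alpha/\lambda$ in the limit $\eta,\epsilon\to0$. Conversely, apply (\ref{A}) and the Gaussian bound just used to points $y$ at distance $r_m$ from $x$ in a fixed direction. This gives $h(x)\le\alpha/(\lambda-2\eta)$. Hence the spatial marginal of $\mu$ is carried by $E(\alpha/\lambda)$.

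To estimate its dimension, fix $s\in(p^2/\lambda,1)$, and consider the weight $M_t'$ of a second point $y\in\Omega$ at a time $t$ that is a multiple of $T$. Stop at block $m=\tau\wedge(t/T)$, retaining only the conditions of $\mathcal G_R$ up to that block. Three bounds apply. After the stop, (\ref{L2}) bounds the conditional $\hP$-mean of the remaining factor of $M'$ by $K/\delta$. Before it, $y$ is within $\delta$ of $x$ at the start of each block, so $M'_{mT}\le\Pi_m^pe^{-\Lambda(p)mT}\le Ke^{(p^2+2p\eta)mT}$. The probability of the retained conditions together with $\tau\ge m$ is bounded by (\ref{sep}) with $\epsilon=\eta$. Hence, for small $\eta$ and uniformly in $t$,
\[
\hE[M_t';\mathcal G_R]\le K|x-y|^{-s}\sum_m e^{[p^2+2p\eta-s(\lambda-\eta)+\eta]mT}\le K|x-y|^{-s}.
\]
By Fatou's lemma, $\int|x-y|^{-s'}\dd\mu(y)$ is finite at $\mu$-almost every $x$ whenever $s'<d-s$. Frostman's criterion gives $\dim E(\alpha/\lambda)\ge d-p^2/\lambda$, which completes (A).

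The rest of the proof concerns $d=2$. Fix any $p_1>0$ and let $0<p\le p_1$. From now on constants depend only on $C$ and $p_1$, unless stated otherwise. The key claim is that the tilt can be detected in the velocity field without knowing the trajectory. Precisely, there is $\Delta>0$ with the following property. If $N$ is an integer with $\ln N\ge K/p^2$, and $T=2\Delta N^8$, then some event $\mathcal E\in\F_T$ satisfies
\begin{equation}
\PP(\mathcal E)+\hP_{x,n}(\mathcal E^c)\le K(\ln N)^{-1/2}\qquad\text{for all }|x|\le\sqrt T\text{ and all }n .\label{test}
\end{equation}

The drift (\ref{b}) has zero space integral, so we look for its trace in the kinetic energy. Cut time into slabs of length $\Delta$. In the proof of (\ref{test}), $X_k$, $n_k$ and $\F_k$ refer to time $k\Delta$. Define
\[
e_k(y)=|B((k+1)\Delta,y)-B(k\Delta,y)|^2-\Delta\,\mathrm{tr}\,C(0),\qquad \psi_k(y)=\hE[e_k(y)|\F_k].
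\]
For any function $\Psi$,
\begin{equation}
\bigl|\hE[e_0(y)\Psi(X_1,n_1)]\bigr|\le Ke^{-c|y-x|^2}\,(\hE\Psi^2)^{1/2}.\label{local}
\end{equation}
To see this, consider the event that $X$ stays within distance $|y-x|-1$ of $x$ during the slab. On it, $\Psi$ and the tilting density are determined by a part of the field that is independent of the centered variable $e_0(y)$. This event contributes zero. Its complement has a Gaussian tail, and H\"older's inequality gives (\ref{local}). In particular $|\psi_k(y)|\le Ke^{-c|y-X_k|^2}$. By isotropy, $\beta=\int\psi_k\,\dd y$ is a nonrandom number.

Let us compute $\beta$ for small $\Delta$. It\^o's formula under $\hP$ gives
\[
\beta=2p\int_0^\Delta\hE Y_t\,\dd t,\qquad Y_t=\int B(t,y)\cdot b(y-X_t,n_t)\,\dd y .
\]
Write the drift of $Y_t$ in the frame where $n_t=(1,0)$. The terms containing $B$ itself are bounded by $K\int_{|y-X_t|\le1}|B(t,y)|\dd y$, whose mean is $O(\sqrt t)$. The cross-variation of $B$ with $X$ gives $-\int C_{ik}\partial_kb_i=0$. The drift of $B$ and its cross-variation with the angle of $n_t$ give
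\[
\sum_i\int\bigl[\,p\,(\partial_1C_{i1})^2+(\partial_1C_{i2})^2+\partial_1C_{i2}\,\partial_2C_{i1}\bigr]\dd z
=\Bigl(\frac p8+\frac38-\frac18\Bigr)\|\nabla C\|_2^2 .
\]
Here we used that the Fourier transform of $C_{ij}$ is a radial function times $\delta_{ij}-k_ik_j/|k|^2$. The three numbers are the angular means of $\cos^2\sin^2$, $\cos^4$ and $-\cos^2\sin^2$. Thus
\begin{equation}
\beta=p\Delta^2\Bigl[\frac{p+2}{8}\|\nabla C\|_2^2+O(\sqrt\Delta)\Bigr].\label{beta}
\end{equation}
Fix $\Delta$ so small that $\beta\ge cp$.

This weak signal is now amplified by a multilinear form, following the idea of \cite{BL}. Take a smooth, even, nonzero $g\ge0$ supported in the unit disc, and put $g_\ell(y)=\ell^{-1}g(y/\sqrt\ell)$. Let $R=(\ln N)^{1/4}$ and $j=\lceil\ln\ln N\rceil$, and let $\Gamma$ be the disc of radius $R\sqrt T$ about the origin. Set $F_k^0=1_\Gamma$ for $0\le k<N^8$ and $F_k^0=0$ otherwise. With $(\cdot,\cdot)$ the scalar product of $L^2(\mathbb R^2)$, define
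\begin{equation}
F_k^{i+1}=\sum_{N<\ell\le N^2}g_\ell*(e_{k-\ell}F_{k-\ell}^i),\qquad Q=\sum_k(e_k,F_k^j),\qquad S_i=\sum_k(\psi_k,F_k^i).\label{rec}
\end{equation}
For $i\le j$, the function $F_k^i$ is $\F_k$-measurable, is supported in $2\Gamma$, and vanishes unless $0\le k<2N^8$.

Two classical inequalities are needed, both for $a\ge2$. A centered quadratic form in Gaussian variables has $L^a$ norm at most $a$ times its $L^2$ norm \cite{Jan}. A sum of martingale differences has $L^a$ norm at most $a$ times the root of the sum of their squared $L^a$ norms \cite{Bur}. The covariance of $e_k$ under $\PP$ has finite range. The first inequality, with Cauchy--Schwarz for the one-slab density, therefore gives for any $\F_k$-measurable $F$
\begin{equation}
\hE\bigl[\,|(e_k-\psi_k,F)|^a\,\big|\,\F_k\bigr]^{1/a}\le Ka\|F\|_2 .\label{hyper}
\end{equation}
The same holds under $\PP$ with $\psi_k$ replaced by zero.

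First we bound the fluctuations. Take $a=\ln N$, so that $|2\Gamma|^{1/a}\le K$. Let $A_i=\sup_{k,y}(\hE|F_k^i(y)|^a)^{1/a}$. The spatial norm $\|F_k^i\|_a$ then has $L^a(\hP)$ norm at most $KA_i$. In (\ref{rec}), split $e=(e-\psi)+\psi$. The first part is a sum of martingale differences. By (\ref{hyper}), Minkowski's inequality and $\|g_\ell\|_2^2=K/\ell$, it contributes at most $Ka^2\sqrt{\ln N}A_i$ to $A_{i+1}$. The second part contributes at most $K\ln N\,A_i$, because $\|g_\ell\|_\infty\le K/\ell$ and $\|\psi F\|_1\le K\|F\|_a$. Consequently
\[
A_i\le(K\ln N)^{3j}=N^{o(1)}\qquad(i\le j).
\]
Let $V_i=\sup_k(\hE\|F_k^i\|_2^2)^{1/2}$. The same splitting, now with $a=2$ in (\ref{hyper}) and with $\sum_\ell\|g_\ell\|_2\le KN$, gives
\[
V_{i+1}\le K\sqrt{\ln N}\,V_i+N^{1+o(1)},\qquad V_0\le KRN^4 .
\]
Under $\PP$ the same recursion holds without the last term. Both $Q$ under $\PP$ and $Q-S_j$ under $\hP$ are sums of at most $2N^8$ martingale differences. Hence, for a suitable constant $K_1\ge1$,
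\begin{equation}
(\E Q^2)^{1/2}+\bigl(\hE(Q-S_j)^2\bigr)^{1/2}\le G\equiv K_1RN^8(K_1\ln N)^{j/2}.\label{noise}
\end{equation}

Next we evaluate the signal $S_j$. We have
\[
S_{i+1}=\sum_{\ell,k}\Xi_{k\ell},\qquad \Xi_{k\ell}=(g_\ell*\psi_{k+\ell},\,e_kF_k^i).
\]
Since $g_\ell$ has Lipschitz constant $K\ell^{-3/2}$, we have $g_\ell*\psi_{k+\ell}(y)=\beta g_\ell(y-X_{k+\ell})+O(\ell^{-3/2})$. Brownian scaling then gives
\[
\hE[g_\ell*\psi_{k+\ell}(y)|\F_{k+1}]=\frac{c_0\beta}{\ell}+O\bigl(\ell^{-3/2}(1+|y-X_{k+1}|)\bigr),\qquad c_0=\E g(X_1-X_0)>0 .
\]
For fixed $y$ the error is a function of $(X_{k+1},n_{k+1})$. So (\ref{local}) applies, and
\[
\hE[\Xi_{k\ell}|\F_k]=\frac{c_0\beta}{\ell}(\psi_k,F_k^i)+O\bigl(\ell^{-3/2}\|F_k^i\|_a\bigr).
\]
Summed over $k$ and $\ell$, these errors have $L^2(\hP)$ norm at most $N^{15/2+o(1)}$.

Each $\Xi_{k\ell}$ has $L^2(\hP)$ norm at most $N^{o(1)}$. This follows from $|\Xi_{k\ell}|\le K\|e_kF_k^i\|_{a/2}$ and $(\hE|e_k(y)|^a)^{1/a}\le Ka$. For fixed $\ell$, the variables $\Xi_{k\ell}-\hE[\Xi_{k\ell}|\F_k]$ are orthogonal when their indices $k$ differ by at least $\ell$. Their sum over $k$ and $\ell$ thus has norm at most $N^2(N^8N^2)^{1/2}N^{o(1)}=N^{7+o(1)}$. Altogether, in $L^2(\hP)$,
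\[
S_{i+1}=\mathcal RS_i+O(N^{15/2+o(1)}),\qquad \mathcal R=c_0\beta\sum_{N<\ell\le N^2}\ell^{-1},\qquad cp\ln N\le\mathcal R\le K\ln N .
\]
Iteration shows that $S_j-\mathcal R^jS_0$ has norm at most $N^{15/2+o(1)}\le G$.

We have $S_0\ge\beta N^8/2$ unless $X$ leaves $\Gamma/2$ before time $T$, and that has probability at most $K/R^2$. If $\ln N\ge K/p^2$ with $K$ large, then $\mathcal R\ge e\sqrt{K_1\ln N}$. Using $e^j\ge\ln N$, we find
\[
\mathcal R^j\beta N^8/2\ \ge\ c\,p\,(\ln N)\,G/R\ \ge\ c_1RG
\]
for a constant $c_1>0$. Take $\mathcal E=\{Q>c_1RG/2\}$. Chebyshev's inequality and (\ref{noise}) prove (\ref{test}).

It remains to pass from one block to many, by the coarse graining of \cite{Lac}. Tile the plane with squares $\square_y$, $y\in\mathbb Z^2$, of side $\sqrt T$, with $\square_0$ centered at the origin. Let $\pi$ be any probability measure on $\square_0$, and put
\[
Z_y=e^{-\Lambda(p)T}\int L_0(x)^p\,1\{\Phi_T(x)\in\square_y\}\,\pi(\dd x).
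\]
Write $L_0^p=\|D\Phi_T\|^p+\Theta$, where $\Theta\ge0$ and $\E\Theta^2\to0$ as $\delta\to0$. By (\ref{norm}), the first part of $Z_y$ is at most $K\int M_T1\{\Phi_T(x)\in\square_y\}\,\dd\pi\,\dd n$. The mean of its square root can be bounded in two ways. Splitting on $\mathcal E$ and using Cauchy--Schwarz gives $K\PP(\mathcal E)^{1/2}+K\sup\hP(\mathcal E^c)^{1/2}$. Jensen's inequality and the Brownian tail give $Ke^{-c|y|^2}$. The second part is bounded by Jensen and Cauchy--Schwarz. Therefore
\begin{equation}
\sum_y\E Z_y^{1/2}\le K\sum_y\min\bigl\{(\ln N)^{-1/4},e^{-c|y|^2}\bigr\}+K(\E\Theta^2)^{1/4}\le\frac12 .\label{half}
\end{equation}
The last step holds uniformly in $\pi$, for $N=\lceil e^{K/p^2}\rceil$ with $K$ large, and then $\delta$ small.

Decompose $\int_\Omega\Pi_m^p\dd x$ according to the squares visited at times $T,\dots,mT$, and use the subadditivity of the square root. Given the past, each block multiplies a term by a translate of some $Z_y$, with $\pi$ the normalized distribution of its endpoints. So (\ref{half}) can be iterated. The last factor $L_m^*$ costs only a constant, depending on $T$, by Jensen's inequality. Thus
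\[
\E\Bigl(e^{-\Lambda(p)mT}\int_\Omega(\Pi_m^*)^p\dd x\Bigr)^{1/2}\le K_T\,2^{-m}.
\]
Almost surely, for large $m$, we then have
\begin{equation}
\int_\Omega(\Pi_m^*)^p\dd x\le2^{-m}e^{\Lambda(p)mT},\qquad \int_\Omega(\Pi_m^*)^{p+1}\dd x\le e^{KmT}.\label{strict}
\end{equation}
The second bound is a first moment estimate from (\ref{norm}), with $\delta$ small. H\"older interpolation between the two gives $\int_\Omega(\Pi_m^*)^{p+\vartheta}\dd x\le(2/3)^me^{\Lambda(p)mT}$ for $0\le\vartheta\le c/T$.

Take $p=\xi_q$ and $\vartheta=\min(c/T,p^2/2)$, so that $p+\vartheta\le q$ and $\vartheta\ge e^{-K/p^2}$. The criterion (\ref{crit}) yields
\[
\zeta_q^-\ge\xi_q+\vartheta,\qquad \dim E(h)\le(\mathcal D(h)-\vartheta)_+\quad\text{at }h=\alpha/(2+2p).
\]
Since $p_1$ was arbitrary, the strict inequalities of (B) hold at all orders. The choice $p_1=1$ gives the lower bound in (\ref{gap}). The proof is complete.

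The mechanism can be described simply. The moment of order $q$ is carried by rare trajectories that stretch at the rate $d+2\xi_q$. A bounded region supplies exponentially many candidates, but they all move diffusively through the same eddies. Each encounter of two trajectories correlates their weights by an amount of order $\xi_q^2$. For $d\ge3$ the number of encounters is finite, and weak correlations leave the exponent unchanged. For $d=2$ it grows as $\ln t$, so the correlations become strong when $\xi_q^2\ln t\sim1$. The inverse of this time is the gap in (\ref{gap}).

Three remarks close the letter. First, for $d\ge3$ statements (A) and (C) show that $\zeta_q^-$ cannot be analytic on $q>0$. A single realization thus has a transition that is absent from the ensemble formula.

Second, the argument for (\ref{strict}), with $p=1$ and arc length in place of area, applies to any compact smooth curve in the plane. Its length grows almost surely at a rate strictly below the rate $\Lambda(1)=3$ of its mean length, so the first moment bound \cite{BD} is not attained. On the other hand, (\ref{W}) and H\"older's inequality show that $\int|v_t|\dd\nu$ grows strictly faster than $e^{2t}$ on the exponential scale. For this average the growth rate lies strictly between the two values discussed in \cite{LD}.

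Third, several questions are left open. The threshold $p_0$ is not explicit, and the constants in (\ref{gap}) are not matched. The equality $\zeta_q^-=\zeta_q^+$ is proved only in the range of (A). The proofs also rely on a velocity that is white in time.

\end{document}
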